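\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[ruled]{algorithm2e}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Fair}{\mathsf{Fair}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\spent}{\mathsf{spent}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\mainmatter

\title{Reachability and Termination Analysis of Concurrent Quantum Programs with Arbitrarily Many Processes}
\author{Claude}
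\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Programs with Arbitrarily Many Processes}
\institute{}
\maketitle

\begin{abstract}
We study concurrent quantum programs in which a controller and any number of identical quantum processes interact through arbitrary local operations. We prove that termination is a local property. There is a number $\Lambda$, doubly exponential in the size of the program, such that a state of $n\geq\Lambda$ processes, however entangled, terminates if and only if all its marginals on $\Lambda$ processes do. The same holds for termination under fair scheduling of the actions and for unreachability of an error space. Consequently, verifying any of these properties, or a formula of linear temporal logic, for all numbers of processes at once is decidable and EXPSPACE-complete, exactly as for classical programs. Without a controller, termination from all inputs is always witnessed by a one-body ranking observable. In contrast, almost-sure termination for all numbers of processes is undecidable.
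\end{abstract}

\section{Introduction}

Two of the main sources of concurrency in quantum computing produce programs whose number of processes is not known in advance:
\begin{itemize}
\item \emph{Protocols with many parties}: A protocol that distributes, swaps or purifies entanglement says what a few nodes do when they meet. It is meant to be correct in a network of any size. Checking a few small networks does not establish this.
\item \emph{Scalable distributed computers}: A modular quantum computer is enlarged by adding copies of a small device. Its control program is written once, and one would like to verify it once.
\end{itemize}

Yu and Ying~\cite{YY12} modelled a concurrent quantum program by finitely many super-operators on a shared Hilbert space. They showed how to compute its reachable space and how to decide its termination under all schedules and under fair ones. Later work decided almost-sure termination under nondeterministic scheduling~\cite{LYY14,FJX24}. All these algorithms treat one fixed Hilbert space, hence one fixed number of processes. So does the recent reachability algorithm for bounded quantum Petri nets~\cite{SO26}. Abdulla et al.~\cite{ACH25} verify infinite families of quantum circuits, but a circuit has neither a scheduler nor infinite executions. For classical programs, German and Sistla~\cite{GS92} showed that a controller with arbitrarily many identical processes can be verified automatically. By the theorems of Lipton~\cite{Lip76} and Rackoff~\cite{Rac78}, safety and termination of such systems are EXPSPACE-complete; see also~\cite{Esp14}.

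The aim of this paper is to prove the quantum counterpart of these theorems. We put no restriction on the gates or on the entanglement they create. The main result, Theorem~\ref{main} with its extension to fairness in Theorem~\ref{fair}, says that termination of a state is determined by its marginals of a fixed, doubly exponential size. It follows that the reachability and termination problems of~\cite{YY12} can be solved \emph{for all numbers of processes at once} in exponential space, which is optimal (Theorems~\ref{alg-reach} and~\ref{alg-term}). Two obstacles have no classical analogue:
\begin{itemize}
\item The classical proofs count the processes in each local state. An entangled state is not described by such counts, and the gates single out no basis in which to count. We replace sets of counter values by modules over a polynomial ring, and sets of unbounded counters by subspaces of the state space of one process.
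\item Rackoff shortens a cycle by splitting it into simple cycles and solving linear equations. A quantum cycle is a tensor network of unbounded width, whose terms may cancel when it is rearranged. We shorten it by means of degree bounds from invariant theory and a trace identity for matrices.
\end{itemize}

Several ingredients come from earlier work. The passage from tensors to polynomials is standard for twisted commutative algebras~\cite{SS12}. The chain argument for reachability extends to higher-order operators a method of Novikov and Yakovenko~\cite{NY99}, which Clemente~\cite{Cle24} applied to weighted processes; see~\cite{SS24} for a combinatorial relative. The induction for termination is modelled on~\cite{Rac78}. The first step of Lemma~\ref{network} is a linear version of the algorithm of Kosaraju and Sullivan~\cite{KS88}, and its last step is Razmyslov's method of absorbing traces into an alternating polynomial. Closed tensor networks were related to orbit closures in~\cite{AMN22,CY25}.

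Sec.~\ref{Pre} collects the algebraic tools, and Sec.~\ref{Mod} gives the model and a running example. Reachability is treated in Sec.~\ref{Rea}. Sec.~\ref{Ter} uses it to treat termination, and ends with ranking observables and the undecidability result. Sec.~\ref{Con} lists what remains open.

\section{Preliminaries and Notations}\label{Pre}

\subsection{Hilbert Spaces and Super-Operators}

Hilbert spaces are complex and finite-dimensional. A state is a density operator. The support $\supp(\rho)$ of a positive semidefinite operator $\rho$ is its range. A super-operator is a map $\F(\rho)=\sum_iA_i\rho A_i^\dag$ with $\sum_iA_i^\dag A_i\leq I$, and the $A_i$ are its Kraus operators. For arbitrary operators $A_i$, the support of $\sum_iA_i\rho A_i^\dag$ is $\sum_iA_i\,\supp(\rho)$. We write $[n]=\{1,\dots,n\}$, and $\Sg_n$ for the symmetric group. All constants in $O(\cdot)$ are absolute.

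\subsection{Graded Modules}

Let $R$ be a complex polynomial ring in at most $\nu$ variables, $\nu\geq1$, and let $M=R^c$ be graded by degree. Recall that a nonzero finitely generated graded module of Krull dimension $p$ has total dimension $(e+o(1))x^p/p!$ in degrees at most $x$, for some integer $e\geq1$.

\begin{lemma}\label{count}
Let $I\subseteq M$ be a graded submodule generated in degree at most $\delta$, where $\delta\geq1$, and put $B=(\delta+c)^{2^{\nu+2}}$.

(1) If $I'\supseteq I$ is a graded submodule and $\dim_\CC I'/I<\infty$, then $I'_n=I_n$ for all $n\geq\nu B$.

(2) If $I=I^{(0)}\subsetneq\dots\subsetneq I^{(t)}=I'$ are graded submodules whose successive quotients all have the same Krull dimension, then $t\leq c(B+1)^\nu$.
\end{lemma}

\begin{proof}
Dub\'e~\cite{Dub90} proved that an ideal in $l$ variables generated in degree at most $D$ has a Gr\"obner basis of degree at most $2(D^2/2+D)^{2^{l-1}}\leq(D+1)^{2^l}$. Identify $M$ with the part of $R[y,z]$ of degree $c-1$ in $y,z$. Then $I$ is the corresponding part of the ideal that it generates, and this ideal has a Gr\"obner basis of degree at most $B$. So raising an exponent of a variable of $R$ that is already at least $B$ does not change whether a monomial is a leading monomial of $I$.

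Let $\Omega$ be the set of leading monomials of $I'$ that are not leading monomials of $I$. It has $\dim I'_n/I_n$ elements of degree $n$. Let $p$ be the Krull dimension of $I'/I$. Raising exponents that are at least $B$ keeps a monomial in $\Omega$, so each member of $\Omega$ has at most $p$ such exponents. The case $p=0$ gives (1). For (2), classify the members of $\Omega$ by their coordinate in $R^c$ and their exponents truncated at $B$. There are at most $c(B+1)^\nu$ classes, each with at most $\binom{x+p}{p}$ members of degree at most $x$. The $t$ quotients together contribute at least $(t-o(1))x^p/p!$ such members. \eop
\end{proof}

\subsection{Invariants}

A tensor in $W^{\otimes i}\otimes(W^*)^{\otimes j}$ has $i$ output legs and $j$ input legs. A \emph{complete contraction} joins the output legs bijectively to the input legs.

\begin{lemma}\label{inv}
(1) {\rm\cite{MFK}} Let a complex reductive group $G$ act linearly. Every orbit closure contains exactly one closed orbit, and two vectors determine the same closed orbit if and only if all invariant polynomials agree on them. The map given by a finite generating set of the invariants sends closed $G$-stable sets to closed sets. If $0\in\overline{Gx}$, then some one-parameter subgroup drives $x$ to $0$.

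(2) {\rm\cite{Pro76,Raz74}} The invariants of a tuple of $e\times e$ matrices under conjugation are generated by the traces of products of length at most $e^2$.

(3) {\rm\cite{Wey}} The $\GL(W)$-invariants of degree $j$ of a tuple of tensors are spanned by the complete contractions of tensor products of $j$ members of the tuple, with repetitions allowed.

(4) {\rm\cite{Der01}} If $\dim W=r$ and each tensor has at most $D$ legs, $D\geq1$, then the invariants in (3) are generated in degree at most $(rD+1)^{3r^2+3}$.
\end{lemma}

For $r\geq1$, the form of (4) is obtained as follows. The group is defined by one equation of degree $r+1$ in $r^2+1$ variables, and it acts by polynomials of degree at most $rD$. After adding a copy of $W$ to make the action faithful, Derksen's bound is $\max(2,\frac38s\omega^2)$, where $\omega\leq(r+1)(rD)^{r^2}$ and $s$ is at most the dimension of the representation. By Weyl's polarization theorem~\cite{Wey}, the multiplicity of each irreducible summand may be cut down to its dimension. Then $s$ is at most the dimension of the span of the matrix coefficients, which is at most $(rD+1)^{r^2+1}$.

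\section{A Model of Concurrent Quantum Programs with Many Processes}\label{Mod}

\begin{definition}
A parameterized program is a triple $\PP=(C,V,\{\F_a:a\in\Sigma\})$, where:
\begin{enumerate}
\item $C$ is the Hilbert space of the controller, and $V$ is that of one process;
\item $\Sigma$ is a finite set of actions, and $\F_a$ is a super-operator on $C\otimes V^{\otimes k_a}$ for some arity $k_a\geq0$.
\end{enumerate}
The Kraus operators of the $\F_a$ are called the gates of $\PP$.
\end{definition}

The trace lost under $\F_a$ is the probability of terminating at that step. Throughout the paper, $k\geq1$ is a bound on the arities and
$$c=\dim C,\qquad d=\dim V,\qquad\nu=d(d+k),\qquad\Lambda=(c+1)^{2^{\gamma\nu^3}},$$
where $\gamma$ is a sufficiently large absolute constant.

The instance $\PP_n$ has the state space $\hs_n=C\otimes V^{\otimes n}$. We call the $n$ copies of $V$ \emph{sites}. A step consists of an action $a$ and a tuple $p$ of $k_a$ distinct sites, and it applies $\F_a$ to the controller and these sites. We write $A_p$ for a gate $A$ applied in this way. An execution path $s$ is a sequence of steps, $s[t]$ is its prefix of length $t$, and $\F_f$ is the composite super-operator of a finite path $f$. After a halting state is added to $C$, each $\PP_n$ is a program in the sense of~\cite{YY12}. Conversely, the programs of~\cite{YY12} are those in which all arities are $0$.

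An \emph{$m$-marginal} of a state of $\PP_n$ is its reduced state on the controller and $m$ of the sites, regarded as a state of $\PP_m$. In decision problems the initial state of $\PP_n$ is $\sigma_0\otimes\rho_0^{\otimes n}$, all matrices are given explicitly over $\mathbb{Q}(i)$, and $k$ is written in unary. The structural theorems hold for arbitrary complex entries.

\subsection{Fairness}

A schedule is a set of infinite execution paths. We write $\All$ for the set of all of them.

\begin{definition}
A path is fair if every action occurs in it infinitely often, and $\Fair$ is the set of fair paths. For a B\"uchi automaton $\BB$ over $\Sigma$ with $|\BB|$ states, $\mathsf{S}_\BB$ is the set of paths whose sequence of actions is accepted by $\BB$.
\end{definition}

Both $\All$ and $\Fair$ have the form $\mathsf{S}_\BB$ with $|\BB|\leq|\Sigma|+1$. When all arities are $0$, this is the fairness of~\cite{YY12}. One may also demand that every individual site is used infinitely often; we return to this in Secs.~\ref{sec-fair} and~\ref{Con}.

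\subsection{Running Example}\label{example}

Let $C=\CC$, $V=\CC^2$ and $\ket{\Psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$. Our first program has the single gate $\op{\Psi^+}{\Psi^-}$. It measures two qubits, terminates unless it finds $\Psi^-$, and otherwise leaves them in $\Psi^+$. With two processes it terminates within two steps from every state. With three processes in the state $\ket{\Psi^-}\ket0$, the path that alternates between the pairs $(1,2)$ and $(2,3)$ teleports a qubit back and forth. It survives $t$ steps with probability $4^{1-t}>0$. So marginals of size $k$ do not determine termination.

Our second program has the single gate $\op{{+}{+}}{\Psi^-}$. This gate has a nonzero amplitude from $\ket{01}$ to itself, so an analysis that counts basis states finds an infinite loop. We shall see that interference makes every instance terminate.

\section{Reachability}\label{Rea}

As in~\cite{YY12}, the reachable space of a state $\rho$ is $\hs_R=\bigvee_f\supp\,\F_f(\rho)$, where $f$ ranges over the finite paths.

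\begin{definition}
Let $Y\subseteq\hs_j$ with $j\leq k$ be a subspace, called the error space. A state $\rho$ of $\PP_n$ is safe if $\hs_R$ is orthogonal to $Y\otimes V^{\otimes(n-j)}$ for every placement of $Y$ on $j$ distinct sites.
\end{definition}

We work backwards from $Y$, in all instances simultaneously. A \emph{family} $X$ is a sequence of $\Sg_n$-invariant subspaces $X_n\subseteq\hs_n$. It is an \emph{ideal} if $X_n\otimes V\subseteq X_{n+1}$ for all $n$. It is \emph{generated in degree $\delta$} if it is the least ideal containing $X_0,\dots,X_\delta$. In that case $X_n$ is, for $n\geq\delta$, the sum of all placements of $X_\delta\otimes V^{\otimes(n-\delta)}$. Hence
\begin{equation}\label{marg}
\supp(\rho)\perp X_n\iff\supp(\rho')\perp X_\delta\ \text{ for every $\delta$-marginal $\rho'$ of $\rho$}.
\end{equation}
In particular, the support of $\sigma_0\otimes\rho_0^{\otimes n}$ is orthogonal to $X_n$ for all $n$ as soon as it is for $n=\delta$. (For $n<\delta$, use $X_n\otimes V^{\otimes(\delta-n)}\subseteq X_\delta$.)

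Define $\pre(X)_n=\sum_{A,p}A_p^\dag X_n$, the sum being over all gates and tuples. If $X$ is an ideal generated in degree $\delta$, then $\pre(X)$ is an ideal generated in degree $\delta+k$, because a generator and a gate together occupy at most $\delta+k$ sites. An ideal is \emph{closed} if $\pre(X)\subseteq X$, and $\cl(X)$ is the least closed ideal containing $X$. A state of $\PP_n$ is safe exactly when its support is orthogonal to $\cl(Y)_n$.

Next we translate families into polynomials. Put $U=\CC^{d+k}$. Let $R=\Sym(V\otimes U)$ be the polynomial ring in the $\nu$ variables $x_{iu}$, and let $M=C\otimes R$. Multiplication gives a map $\mu:\hs_n\otimes U^{\otimes n}\to M_n$, and we set $\widehat X_n=\mu(X_n\otimes U^{\otimes n})$. For a gate $A$ of arity $j$ and $u,v\in[d+k]^j$, consider the operator
$$\Delta=\sum_{i,i'\in[d]^j}\langle i'|A^\dag|i\rangle\otimes x_{i'_1u_1}\cdots x_{i'_ju_j}\,\partial_{i_1v_1}\cdots\partial_{i_jv_j}$$
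on $M$, where $\langle i'|A^\dag|i\rangle$ acts on $C$. Let $\mathcal D$ be the finite set of these operators.

\begin{lemma}\label{dict}
(1) If $X_n\subsetneq X'_n$ are $\Sg_n$-invariant, then $\widehat X_n\subsetneq\widehat{X'}_n$.

(2) If $X$ is an ideal generated in degree $\delta$, then $\widehat X$ is a submodule generated in degree at most $\delta$.

(3) $\widehat{\pre(X)}=\sum_{\Delta\in\mathcal D}\Delta\widehat X$ for every family $X$.

\noindent Parts (1) and (2) also hold with $V$ replaced by a subspace.
\end{lemma}

\begin{proof}
(1) The map $\mu$ is the passage to $\Sg_n$-coinvariants, which is exact. By Schur--Weyl duality, every irreducible representation occurring in $V^{\otimes n}$ occurs in $U^{\otimes n}$. These representations are self-dual, so $(X'_n/X_n)\otimes U^{\otimes n}$ has nonzero coinvariants.

(2) Under $\mu$, appending a site corresponds to multiplying by a variable.

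(3) With $\Theta=\op uv$, the Leibniz rule gives
\begin{equation}\label{leib}
\Delta\,\mu(f\otimes\xi)=\sum_p\mu(A_p^\dag f\otimes\Theta_p\xi).
\end{equation}
This proves the inclusion $\supseteq$. Taking linear combinations, we may use any operator $\Theta$ on $U^{\otimes j}$ in (\ref{leib}). By symmetry, the left side of (3) is spanned in degree $n$ by the elements $\mu(A^\dag_{(1,\dots,j)}f\otimes\zeta\otimes\xi)$ with $f\in X_n$, $\zeta\in U^{\otimes j}$ and $\xi\in U^{\otimes(n-j)}$. The isotypic components of $\xi$ whose Young diagrams have more than $d$ rows contribute $0$, since they do not occur in $V^{\otimes(n-j)}$. By Schur--Weyl duality, the sum of the other components is spanned by the spaces $U_1^{\otimes(n-j)}$ with $U_1\subseteq U$ and $\dim U_1=d$. So we may assume $\xi\in U_1^{\otimes(n-j)}$. Extend a basis of $U_1$ to a basis of $U$ by $w_1,\dots,w_k$. Let $\Theta$ send $w=w_1\otimes\dots\otimes w_j$ to $\zeta$ and all other basis tensors to $0$. Apply (\ref{leib}) to $f\otimes w\otimes\xi$. Only the term $p=(1,\dots,j)$ survives, and it is the required element. \eop
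\end{proof}

\begin{theorem}\label{closure}
If $X$ is an ideal generated in degree $\delta\geq1$, then $\cl(X)$ is generated in degree $(\delta+c)^{2^{O(\nu^2)}}$. In particular, a state of $n\geq\Lambda$ processes is safe if and only if all its $\Lambda$-marginals are safe.
\end{theorem}

\begin{proof}
Put $X^{(0)}=X$ and $X^{(t+1)}=X^{(t)}+\pre(X^{(t)})$. Then $X^{(t)}$ and $I^{(t)}=\widehat{X^{(t)}}$ are generated in degree $\delta+kt$, and $I^{(t+1)}=I^{(t)}+\sum_\Delta\Delta I^{(t)}$.

Suppose $g\in R$ satisfies $gI^{(t+1)}\subseteq I^{(t)}$. Each $\Delta$ has order at most $k$, so its $(k+1)$-fold commutator with $g$ vanishes. Thus $g^{k+1}\Delta$ is a linear combination of the operators $g^{k+1-j}\Delta g^j$ with $1\leq j\leq k+1$. Each of them maps $I^{(t+1)}$ into itself. Hence $g^{k+1}I^{(t+2)}\subseteq I^{(t+1)}$.

It follows that the Krull dimension of $I^{(t+1)}/I^{(t)}$ never increases. So the nonzero quotients form at most $\nu+1$ blocks of constant dimension. Put $u_t=\delta+kt+c$. By Lemma~\ref{count}(2), a block starting at $t$ has length at most $c(u_t^{2^{\nu+2}}+1)^\nu$, so it raises $u_t$ to at most $u_t^{2^{O(\nu)}}$. Therefore $I^{(t+1)}=I^{(t)}$ for some $t$ with $u_t\leq(\delta+c)^{2^{O(\nu^2)}}$. By Lemma~\ref{dict}(1), $X^{(t)}=\cl(X)$. The last claim follows from (\ref{marg}). \eop
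\end{proof}

The space $\hs_\Lambda$ has triply exponential dimension, so we compute in $M_\Lambda$ instead. Its dimension $D\leq c(\Lambda+1)^\nu$ is doubly exponential. Let $C_0=\supp(\sigma_0)$ and $V_0=\supp(\rho_0)$. Choose bases over $\mathbb Q(i)$ adapted to $C_0\oplus C_0^\perp$ and $V_0\oplus V_0^\perp$, and write operators on $M_\Lambda$ as matrices in the resulting monomial basis. Let $\Pi$ delete the monomials outside $C_0\otimes\Sym(V_0\otimes U)$, and put $\Phi(Z)=\sum_{\Delta\in\mathcal D}\Delta Z\Delta^\dag$.

\begin{algorithm}
\caption{Deciding safety of all instances}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A program $\PP$, states $\sigma_0,\rho_0$, and a basis of $Y\subseteq\hs_j$}
\Output{Whether $\sigma_0\otimes\rho_0^{\otimes n}$ is safe for every $n$}
$G\leftarrow$ the set of all $g\cdot\mu(y\otimes\xi)$, for basis vectors $y\in Y$, $\xi\in U^{\otimes j}$ and monomials $g$ of degree $\Lambda-j$\;
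$Z\leftarrow\sum_{t<D}\Phi^t\big(\sum_{z\in G}zz^\dag\big)$\;
\Return whether $\Pi Z=0$
\end{algorithm}

\begin{theorem}\label{alg-reach}
Algorithm 1 decides safety of all instances in exponential space, and this problem is EXPSPACE-complete.
\end{theorem}

\begin{proof}
Let $X=\cl(Y)$. An increasing iteration of subspaces of $M_\Lambda$ becomes stationary within $D$ terms, so Lemma~\ref{dict} gives $\supp(Z)=\widehat X_\Lambda$. Let $X'_\Lambda$ be the orthogonal projection of $X_\Lambda$ to $C_0\otimes V_0^{\otimes\Lambda}$. Then $\widehat{X'}_\Lambda=\Pi\widehat X_\Lambda$. So $\Pi Z=0$ exactly when $X'_\Lambda=0$, and correctness follows from Theorem~\ref{closure}.

A monomial is written with exponentially many bits, and each entry of the $D^2\times D^2$ matrix of $\Phi$ can be computed in exponential space. Iterated sums and products of rational matrices can be computed in space polylogarithmic in their total size~\cite{Bor77,Coo85}. Recomputing entries whenever they are needed, we use exponential space in all.

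For hardness, consider a finite automaton whose transitions add $1$ to, or subtract $1$ from, one of several nonnegative counters, all initially $0$. Reachability of a given state $q_f$ is EXPSPACE-hard~\cite{Lip76}. Let $C$ have the states as a basis, and let $V$ have a basis consisting of the counters and two vectors $\coin,\spent$. A transition from $q$ to $q'$ becomes an action with the gate $\op{q'}q\otimes T\otimes\op\spent\coin$, where $T=\op j\coin$ for an increment of counter $j$ and $T=\op\coin j$ for a decrement. All processes start in $\coin$, and $Y=\CC\ket{q_f}$. Some instance is unsafe exactly when $q_f$ is reachable. \eop
\end{proof}

\section{Termination}\label{Ter}

We use the notion of termination from~\cite{YY12}.

\begin{definition}
A state $\rho$ of $\PP_n$ terminates in a schedule if every path $s$ of the schedule has a prefix with $\F_{s[t]}(\rho)=0$.
\end{definition}

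Let $\hs$ denote the family $(\hs_n)$. The ideals $\pre^t(\hs)$ decrease with $t$, and in each degree they become stationary. Their intersection $N$ is thus an ideal with $\pre(N)=N$. By K\"onig's lemma, $\rho$ terminates in $\All$ if and only if all sufficiently long products of gates vanish on its support, that is, if and only if $\supp(\rho)\perp N_n$. Our main result is the following.

\begin{theorem}\label{main}
The ideal $N$ is generated in degree $\Lambda$. Hence a state of $n\geq\Lambda$ processes terminates in $\All$ if and only if all its $\Lambda$-marginals do.
\end{theorem}

The proof supplies the program with an unlimited reservoir of processes in a subspace $W\subseteq V$, and descends from $W=V$ to $W=0$. If larger reservoirs are understood, only states with boundedly many sites outside $W$ remain to be examined (Lemma~\ref{nakayama}). Among those, nontermination is witnessed on boundedly many sites in total (Lemma~\ref{cycle}).

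\subsection{Reservoirs}

Fix a subspace $W\subseteq V$, and let $P_i$ be the orthogonal projection onto $W$ at site $i$. An ideal is \emph{$W$-saturated} if it is stable under removing a site by contracting it with $\langle w|$, for $w\in W$. The least $W$-saturated ideal $X^W$ containing an ideal $X$ is spanned by the iterated contractions of elements of $X$. So $(X^W)^{W'}=X^{W+W'}$. If $X$ is closed, then so is $X^W$, because a contraction commutes with gates on other sites. If $X$ is generated in degree $\delta$, then so is $X^W$, by the contractions of the generators.

A $W$-saturated ideal $L$ is stable under every $P_i$, since $P_i$ is a sum of contractions followed by insertions. Put $L^\circ_s=L_s\cap(C\otimes(W^\perp)^{\otimes s})$. Splitting according to the commuting projections $P_i$ gives
\begin{equation}\label{split}
L_m=\bigoplus_{S\subseteq[m]}L^\circ_{|S|}\otimes W^{\otimes(m-|S|)},
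\end{equation}
where $L^\circ_{|S|}$ is placed on the controller and the sites in $S$. We call these sites \emph{excited}. The family $L^\circ$ is an ideal over the process space $W^\perp$. If $L$ is generated in degree $\delta$, then so is $L^\circ$, as one sees by projecting every site onto $W^\perp$.

\begin{lemma}\label{nakayama}
Let $J\subseteq N$ be a closed ideal generated in degree $\delta\geq1$. Suppose that $N\subseteq J^{W+\CC w}$ for every nonzero $w\in W^\perp$. Then $(N^W)^\circ_s=(J^W)^\circ_s$ for all $s\geq\nu(\delta+c)^{2^{\nu+2}}$.
\end{lemma}

\begin{proof}
Put $L=J^W$ and $R'=\Sym(W^\perp)$, and fix $m$. Regard $R'_j$ as the space of symmetric tensors in $(W^\perp)^{\otimes j}$, and let
$$G=\bigoplus_j\big(L_{m+j}\cap(\hs_m\otimes R'_j)\big).$$
This is an $R'$-submodule of $\hs_m\otimes R'$. The adjoint gates on the first $m$ sites are $R'$-linear and preserve $G$.

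Let $w\in W^\perp$ be nonzero. Contracting all the additional sites with $\langle w|$ is the reduction $\hs_m\otimes R'\to\hs_m$ modulo a maximal ideal $\mathfrak m_w$ of $R'$. The image of $G$ is $(L^{\CC w})_m$: an element of $L_{m+j}$ may be projected to $W^\perp$ and symmetrized on its last $j$ sites without changing its contraction. By hypothesis this image contains $N_m$, so
$$N_m\subseteq G+\mathfrak m_w(\hs_m\otimes R').$$
Apply all products of $t$ adjoint gates on the first $m$ sites, and take the span. For large $t$ this sends both $N_m$ and $\hs_m$ to $N_m$, and we obtain
$$N_m\subseteq G+\mathfrak m_w(N_m\otimes R').$$
Thus the finitely generated module $K=(N_m\otimes R'+G)/G$ satisfies $K=\mathfrak m_wK$. By Nakayama's lemma, its annihilator is contained in no $\mathfrak m_w$ with $w\neq0$. By the Nullstellensatz it contains some $R'_j$. So $f\otimes v^{\otimes j}\in L$ for all $f\in N_m$ and $v\in W^\perp$. A product of $dj$ basis vectors repeats one of them $j$ times, and hence $f\otimes(W^\perp)^{\otimes dj}\subseteq L$.

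As $L$ is $W$-saturated, the same holds, with a suitable $j$, for each homogeneous $f\in N^W$. Now apply Lemma~\ref{dict}(2) over $W^\perp$. The module of $(N^W)^\circ$ modulo that of $L^\circ$ is finitely generated, and each of its elements is killed by all monomials of high degree. It is therefore finite-dimensional. Lemmas~\ref{count}(1) and~\ref{dict}(1) finish the proof. \eop
\end{proof}

\subsection{Short Cycles}

Let $E$ be a space of dimension $e$. A \emph{move} is a linear map $E\otimes W^{\otimes j}\to E\otimes W^{\otimes j'}$ with $j,j'\leq k$. A nonempty word of moves is composed along $E$, with all its $W$-legs left open. A complete contraction of these legs gives an operator on $E$, which we call a \emph{loop}. Here an output may be joined to the input of an earlier move. The trace of a loop is a \emph{closed network}, and its length is the number of moves in the word.

\begin{lemma}\label{network}
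If a finite set of moves has a nonzero closed network, then it has one of length $(2ekd)^{O(d^2)}$.
\end{lemma}

\begin{proof}
A product of loops is a loop. So it suffices to find a short loop that is not nilpotent: one of its first $e$ powers then has nonzero trace. We proceed in four steps.

(1) Regard the tuple $x$ of moves as a vector on which $\GL(E)\times\GL(W)$ acts. Replace $x$ by a point of the closed orbit in its orbit closure. Closed networks are invariants and keep their values. A loop that was nilpotent remains so. Thus it suffices to treat the new tuple.

The entries of the moves in a basis of $W$ are operators on $E$, which we call coefficients. If they have a nonzero proper common invariant subspace, then all loops are block triangular. One of the two diagonal blocks has a nonzero closed network, and a loop that is not nilpotent on that block is not nilpotent on $E$. So we may pass to this block, which lowers $e$. Alternating the two reductions, we may assume that the orbit of $x$ is closed and that the coefficients act irreducibly.

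(2) Put $q=e^2$, and for operators on $E$ define
$$\kappa(Y_1,\dots,Y_q;Z_1,\dots,Z_q)=\sum_{\pi\in\Sg_q}\mathrm{sgn}(\pi)\,\tr(Y_{\pi(1)}Z_1\cdots Y_{\pi(q)}Z_q).$$
If $Y_i=\op{\alpha_i}{\beta_i}$ runs through the matrix units and $Z_i=\op{\beta_i}{\alpha_{i+1}}$ cyclically, the value is $1$. The coefficients are not all zero, so by Burnside's theorem their nonempty products span all operators on $E$. Products of length at most $q$ suffice, since the span grows with the length until it is stationary. By multilinearity, there are nonempty words $y_i,z_i$ of at most $q$ moves each such that the tensor $\kappa_0=\kappa(y_1,\dots,y_q;z_1,\dots,z_q)$ is nonzero. Its $W$-legs are open, and each is labelled by the occurrence of the move it belongs to.

(3) Let $\tau$ be the tuple consisting of $\kappa_0$ and the tensors $\tr_E(u)$ for all nonempty words $u$ of at most $q$ moves. Each member has at most $4kq^2$ legs. As functions of $x$, the entries of $\tau$ are $\GL(E)$-invariant and generate all such invariants, by Lemma~\ref{inv}(2). By Lemma~\ref{inv}(1), the image $\GL(W)\tau$ of the closed orbit of $x$ is closed.

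Let $\tau'$ be $\tau$ with $\kappa_0$ replaced by $0$. This component vanishes on the whole orbit closure of $\tau'$, which therefore does not contain $\tau$. So some $\GL(W)$-invariant separates $\tau$ from $\tau'$. By Lemma~\ref{inv}(3,4), a complete contraction of at most $\beta=(4dkq^2+1)^{3d^2+3}$ members of $\tau$ does so. This contraction involves $\kappa_0$ and is nonzero. Expanding all copies of $\kappa_0$ but one, we obtain a nonzero complete contraction of
\begin{equation}\label{multi}
\kappa_0\otimes\tr_E(u_1)\otimes\dots\otimes\tr_E(u_l),\qquad l<\beta,\quad|u_i|\leq2q^2.
\end{equation}

(4) It remains to merge the traces in (\ref{multi}) into one. The form $\kappa$ is alternating in the $q$ arguments $Y_i$, which range over a space of dimension $q$. Left multiplication by an operator $X$ has trace $e\cdot\tr(X)$ on that space. Hence
$$e\cdot\tr(X)\,\kappa(Y_1,\dots,Y_q;Z)=\sum_i\kappa(Y_1,\dots,XY_i,\dots,Y_q;Z).$$
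This holds for every assignment of basis indices to the open legs, so it also holds for words of moves. Apply it to $u_1,\dots,u_l$ in turn, and then expand $\kappa$. The nonzero contraction of (\ref{multi}) becomes a linear combination of closed networks of length at most $2q^2\beta$. One of them is nonzero, and its loop is not nilpotent. \eop
\end{proof}

To apply this lemma, we want to count the excited sites as part of the controller. The difficulty is that the set of excited sites is itself in superposition. The first step below shows that, inside a trace, a few extra sites allow us to measure this set exactly.

\begin{lemma}\label{cycle}
Let $L\subseteq L'$ be closed $W$-saturated ideals with $L^\circ_s=(L')^\circ_s$ for all $s>b$, and put $Q_m=L'_m/L_m$. Suppose that for some $m$ there are arbitrarily long products of adjoint gates that are nonzero on $Q_m$. Then this holds for some $m\leq(b+c+1)^{O(\nu^2)}$.
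\end{lemma}

\begin{proof}
Put $E_s=(L')^\circ_s/L^\circ_s$. By (\ref{split}), $Q_m$ is the direct sum of the spaces $Q_m(S)=E_{|S|}\otimes W^{\otimes(m-|S|)}$, and $Q_m(S)=0$ when $|S|>b$. A \emph{circuit} is a product of permutations and at least one adjoint gate. A \emph{measured circuit} may also contain projections $P_i$. Permutations can be moved past gates, and a complex matrix algebra is nilpotent exactly when all its elements have trace zero. So $Q_m$ has the property in the statement if and only if some circuit has nonzero trace on $Q_m$. We proceed in three steps.

(1) \emph{A measured circuit on $Q_m$ with $l$ projections has the same trace as some circuit on $Q_{m+lb}$.} By cyclicity of the trace and induction, it suffices to remove $P_i$ from $XP_i$, where $X$ is a measured circuit. Add $b$ new sites, and let $\theta$ be the cyclic permutation of $i,m+1,\dots,m+b$. The operator $X$ does not change which new sites are excited. So the diagonal block of $X\theta$ on $Q_{m+b}(S)$ vanishes unless $S$ contains all or none of these $b+1$ sites. In the first case $Q_{m+b}(S)=0$. Hence
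$$\tr_{Q_{m+b}}(X\theta)=\tr_{Q_m\otimes W^{\otimes b}}\big((X\otimes I)\,\theta P_i\big)=\tr_{Q_m}(XP_i).$$
The last equality holds because the partial trace of a cyclic shift of $W^{\otimes(b+1)}$ over $b$ factors is the identity.

(2) \emph{From a circuit to a network.} Let $\varepsilon_s\in\CC[\Sg_s]$ be a sum of primitive idempotents, one from each simple block. It generates $\CC[\Sg_s]$ as a two-sided ideal. The dimension of $\varepsilon_sE_s$ is the number of irreducible summands of $E_s$, which is at most $\dim M_s$ by Lemma~\ref{dict}(1). So $E=\bigoplus_{s\leq b}\varepsilon_sE_s$ has dimension $e\leq c(b+1)^\nu$. On $Q_m$ define the idempotents
$$\eta_s=\varepsilon_s\prod_{i\leq s}(I-P_i)\prod_{i>s}P_i\qquad(s\leq\min(b,m)),$$
with images $\varepsilon_sE_s\otimes W^{\otimes(m-s)}$. As moves we take all the maps
$$T=\eta_{s'}\,\pi A_p^\dag\,\eta_s:\ \varepsilon_sE_s\otimes W^{\otimes j}\to\varepsilon_{s'}E_{s'}\otimes W^{\otimes j'}$$
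formed on $Q_{s+j}$, where $\pi$ is a permutation, $s+j=s'+j'$ and $j,j'\leq k$. They are extended by zero to the other summands of $E$.

The identity of $Q_m$ is a linear combination of operators $\pi\eta_s\pi'$ with $\pi,\pi'\in\Sg_m$. Insert this expression before every gate of a circuit with nonzero trace. We obtain a cyclic product of factors $\eta_{s'}\pi A^\dag_p\eta_s$ on $Q_m$ with nonzero trace. In such a factor, the unexcited sites outside $p$ stay unexcited and are merely permuted, while the excited sites outside $p$ stay excited. So a nonzero factor is $T\otimes I$ for a move $T$, preceded and followed by permutations of the $W$-factors. The trace of the product is therefore a closed network, times a factor $\dim W$ for each closed wire that meets no move. Thus there is a nonzero closed network.

(3) \emph{From a short network to a circuit.} By Lemma~\ref{network}, there is a nonzero closed network of length $\ell\leq(b+c+1)^{O(\nu^2)}$. Let its first move start in $\varepsilon_sE_s$. Take $s$ excited sites and one unexcited site for every input leg of the network, so $m\leq b+k\ell$ sites in all. Apply the moves in order, each to its own input sites, and set their outputs aside. Finally, permute the outputs to the positions of the inputs to which the network joins them. The trace of this operator on $Q_m$ is the value of the network. The operator is a linear combination of measured circuits with at most $2m\ell$ projections, and one of them has nonzero trace. By step (1), some circuit has nonzero trace on at most $m+2m\ell b$ sites. \eop
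\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.} For $r=d+1,d,\dots,0$ we construct a closed ideal $J_{(r)}\subseteq N$, generated in degree $\delta_r$, such that
\begin{equation}\label{ind}
N\subseteq J_{(r)}^W\quad\text{for every subspace $W\subseteq V$ of dimension $r$}.
\end{equation}
For $r=d+1$ the condition is empty, and we take the zero ideal and $\delta_{d+1}=1$.

Suppose $J_{(r+1)}$ is given. Put $b=\nu(\delta_{r+1}+c)^{2^{\nu+2}}$, and let $m_0$ be the bound of Lemma~\ref{cycle} for this $b$. Neither number depends on $W$. Let $J_{(r)}$ be the least closed ideal containing $J_{(r+1)}$ and $N_0,\dots,N_{m_0}$. It lies in $N$. By Theorem~\ref{closure} we can take $\delta_r+c\leq(\delta_{r+1}+c)^{2^{O(\nu^2)}}$.

Let $\dim W=r$, and put $L=J_{(r)}^W$ and $L'=N^W$. We have $J_{(r+1)}^W\subseteq L\subseteq L'$. So Lemma~\ref{nakayama}, applied to $J_{(r+1)}$, gives $L^\circ_s=(L')^\circ_s$ for $s>b$. Assume that $N_m\not\subseteq L_m$ for some $m$. Since $\pre(N)=N$, there are arbitrarily long products of adjoint gates that are nonzero on $L'_m/L_m$. By Lemma~\ref{cycle}, this also happens for some $m'\leq m_0$. Then no $\pre^t(\hs)_{m'}$ is contained in $L_{m'}$, and so $N_{m'}\not\subseteq L_{m'}$. This contradicts the choice of $J_{(r)}$ and proves (\ref{ind}).

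For $r=0$, (\ref{ind}) says that $N=J_{(0)}$. After $d+1$ rounds we have $\delta_0\leq(c+1)^{2^{O(\nu^3)}}\leq\Lambda$. The statement on marginals follows from (\ref{marg}). \eop

\subsection{Termination under Fairness}\label{sec-fair}

Fairness can be removed by making every step cost a coin, which is refunded only in accepting states.

\begin{theorem}\label{fair}
For every B\"uchi automaton $\BB$ there is a number $\Lambda'\leq(c|\BB|+1)^{2^{O(\nu^3)}}$ such that a state of $n\geq\Lambda'$ processes terminates in $\mathsf S_\BB$ if and only if all its $\Lambda'$-marginals do.
\end{theorem}

\begin{proof}
We define a program $\PP'$. Its controller also stores a state of $\BB$, initially $q_0$. Its process space is $V$ extended by two basis vectors $\coin$ and $\spent$. Each of the following gates is an action of its own:
\begin{itemize}
\item $\op{q'}q\otimes A\otimes\op\spent\coin$, for each transition $q\xrightarrow{a}q'$ of $\BB$ and each Kraus operator $A$ of $\F_a$, extended by zero to the new vectors;
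\item the refund $\op qq\otimes I_C\otimes\op\coin\spent$, for each accepting state $q$.
\end{itemize}
We claim that $\rho$ terminates in $\mathsf S_\BB$ if and only if, for every $j$, the state $\op{q_0}{q_0}\otimes\rho\otimes\op\coin\coin^{\otimes j}$ of $\PP'$ terminates in $\All$.

Consider a nonterminating path of $\PP'$ from such a state. The number of coins stays between $0$ and $j$, so both kinds of gates occur infinitely often. Deleting the refunds gives a path in $\mathsf S_\BB$ on which $\rho$ does not terminate.

Conversely, suppose that $\rho$ does not terminate on a path in $\mathsf S_\BB$. Let $q$ be an accepting state that recurs in an accepting run on this path. For every $t$ there is a product $X_t\cdots X_1X_0$ that is nonzero on $\supp(\rho)$, where $X_0$ is a product of gates along a run from $q_0$ to $q$, and each other $X_i$ is a product along a nonempty run from $q$ to $q$. The products of either kind span a finite-dimensional space of operators. So there is a $j$, independent of $t$, such that these two spaces are spanned by products along runs of length at most $j$. By multilinearity we may choose all the $X_i$ of this form. With $j$ coins, $\PP'$ executes them one after another, refunding all coins after each $X_i$. So it has arbitrarily long nonzero products, and K\"onig's lemma proves the claim.

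Let $\Lambda'$ be the number $\Lambda$ of $\PP'$. A marginal of a terminating state terminates, because a path on fewer sites is also a path on more. Conversely, suppose all $\Lambda'$-marginals of $\rho$ terminate in $\mathsf S_\BB$. A $\Lambda'$-marginal of $\rho$ with $j$ coins appended consists of some coins and a marginal of $\rho$ on at most $\Lambda'$ sites. It terminates in $\PP'$ by the claim. Theorem~\ref{main} and the claim now show that $\rho$ terminates in $\mathsf S_\BB$. \eop
\end{proof}

This also covers linear temporal logic (LTL). Make each observable outcome of an action into a separate action, and call an infinite path \emph{possible} if each of its finite prefixes has positive probability. Let $\BB$ accept the models of $\neg\varphi$; it can be chosen with $2^{O(|\varphi|)}$ states~\cite{VW94}. Then termination in $\mathsf S_\BB$ says that every possible path satisfies $\varphi$.

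\begin{algorithm}
\caption{Deciding termination of all instances}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A program $\PP$, states $\sigma_0,\rho_0$, and a B\"uchi automaton $\BB$}
\Output{Whether $\sigma_0\otimes\rho_0^{\otimes n}$ terminates in $\mathsf S_\BB$ for every $n$}
Construct $\PP'$, with initial states $\op{q_0}{q_0}\otimes\sigma_0$ and $(\rho_0+\op\coin\coin)/2$\;
Let $D,\Phi,\Pi$ be as in Sec.~\ref{Rea}, for $\PP'$ and these states\;
$Z\leftarrow\Phi^D(I)$\;
\Return whether $\Pi Z=0$
\end{algorithm}

\begin{theorem}\label{alg-term}
Deciding whether all instances of a parameterized program terminate is EXPSPACE-complete for each of the schedules $\All$, $\Fair$ and $\mathsf S_\BB$, with $\BB$ part of the input. So is deciding whether all possible paths of all instances satisfy a given LTL formula.
\end{theorem}

\begin{proof}
The initial states of $\PP'$ in Algorithm 2 are mixtures of all arrangements of copies of $\rho_0$ and coins. By the claim in the previous proof, they all terminate exactly when all instances of $\PP$ terminate in $\mathsf S_\BB$. A decreasing iteration of subspaces is stationary after $D$ steps, so by Lemma~\ref{dict}(3) the support of $Z$ is $\widehat N_{\Lambda'}$, formed for $\PP'$. Correctness follows from Theorem~\ref{main}, and the space bound follows as in Theorem~\ref{alg-reach}. For LTL the controller of $\PP'$ has exponential dimension. This dimension enters only the base of $\Lambda'$, so $D$ is still doubly exponential.

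For hardness, use the reduction of Theorem~\ref{alg-reach}, where we may assume that no transition leaves $q_f$. Give every action the additional Kraus operator $\op{q_f}{q_f}\otimes I$. Every step outside $q_f$ uses up a process. So some instance fails to terminate, in $\All$ or in $\Fair$, exactly when $q_f$ is reachable. Termination in $\All$ is the case $\varphi=\mathit{false}$ of the LTL problem. \eop
\end{proof}

Taking $\sigma_0$ and $\rho_0$ of full rank, we decide termination from all inputs. For this question it makes no difference if fair paths must also use every site infinitely often. Indeed, given a nonterminating fair path, drop a prefix that contains all uses of the sites used only finitely often, and trace these sites out.

\subsection{Ranking Observables and Almost-Sure Termination}

Without a controller, termination from all inputs has a simple certificate. It plays the role of the linear ranking functions of vector addition systems~\cite{BCK18}, and its proof is the null cone criterion for vanishing tensor networks~\cite{CY25}.

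\begin{theorem}\label{rank}
Let $c=1$. All states of all instances terminate in $\All$ if and only if there is an observable $h$ on $V$, with integer eigenvalues, such that each gate of arity $j$ maps every eigenspace of $h_1+\dots+h_j$ into the sum of the eigenspaces with smaller eigenvalues. In that case $\PP_n$ terminates within $2\|h\|n+1$ steps.
\end{theorem}

\begin{proof}
Given $h$, every step lowers by at least $1$ the largest eigenvalue of $h_1+\dots+h_n$ present in the state. This gives termination and the bound.

Conversely, suppose that all states terminate. A complete contraction of a nonempty tensor product of gates is the trace of a product of gates on disjoint sites followed by a permutation. This operator is nilpotent, so the contraction is $0$. By Lemma~\ref{inv}(3,1), a one-parameter subgroup of $\GL(V)$ drives all gates to $0$. Thus there is a decomposition $V=\bigoplus_{i\in\mathbb Z}V_i$, not necessarily orthogonal, for which every gate strictly lowers the total weight. Put $F_i=\bigoplus_{l\leq i}V_l$, and let $h$ have eigenvalue $i$ on $F_i\cap F_{i-1}^\perp$. The two gradings define the same filtration of $V$, and so the same filtration of each $V^{\otimes j}$. Hence $h$ is as required. \eop
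\end{proof}

For the second program of Sec.~\ref{example}, take $h=\op--$. The value of $h_1+h_2$ is $1$ on $\Psi^-$ and $0$ on $\ket{{+}{+}}$. So every instance terminates within linearly many steps.

Finally, say that $\rho$ terminates \emph{almost surely} in a schedule if $\tr\,\F_{s[t]}(\rho)\to0$ for each of its paths $s$. For the schedule $\All$ and a single instance this is decidable~\cite{LYY14}. The next theorem shows that Theorem~\ref{alg-term} does not extend to this notion.

\begin{theorem}
It is undecidable whether all instances of a parameterized program terminate almost surely in $\All$. The same holds for $\Fair$.
\end{theorem}

\begin{proof}
Given rational orthogonal matrices $X_1,\dots,X_g$, a rational unit vector $u$ and a rational orthogonal projection $P$, it is undecidable whether $PX_wu=0$ for the product $X_w$ along some nonempty word $w$~\cite{BJKP05}. Let the controller hold a vector, initially $u$, and a flag, initially $0$. Let $V$ have the basis $\coin,\spent$, with all processes initially in $\coin$. Action $i$ has the Kraus operators
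$$X_i\otimes\op1f\otimes\op\spent\coin\quad(f=0,1),\qquad I\otimes\op00\otimes\op\coin\spent.$$
A further action, the test, has arity $0$ and the Kraus operators $\op uj(I-P)\otimes\op01$, where $\ket j$ runs through the standard basis.

Along a path, the flag and the sites are in definite basis states. A path of $\PP_n$ with no vanishing prefix therefore splits into infinitely many rounds. A round consists of at most $n$ refunds, a word $w$ with $1\leq|w|\leq n$, and a test, and it terminates with probability $\|PX_wu\|^2$. If this number is never $0$, it is bounded away from $0$ for each fixed $n$, and every instance terminates almost surely. If it is $0$ for some $w$, then $\PP_{|w|}$ can repeat that round forever with probability $1$. Using the actions in turn for the refunds makes this path fair. \eop
\end{proof}

\section{Conclusion}\label{Con}

We have shown that safety, termination and fair termination of a concurrent quantum program with identical processes are determined by marginals on $(c+1)^{2^{O(\nu^3)}}$ processes, where $c$ is multiplied by $|\Sigma|+1$ in the fair case. Verifying them for all numbers of processes is EXPSPACE-complete, and so is LTL model checking. For these problems, entanglement among unboundedly many processes does not raise the complexity above that of classical programs. Almost-sure termination against all schedulers is undecidable.

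Two natural problems are not settled here. The first is termination from a prescribed initial state when every individual process must be scheduled infinitely often. The second is almost-sure termination of all instances under the uniformly random scheduler. The classical algorithms for both rely on Petri net reachability, so a solution seems to require a quantum version of that problem: given a set of gates, does some acyclic network built from them have a nonzero amplitude between prescribed initial and final product states? It would also be interesting to find the smallest exponent that can replace $\nu^3$ in $\Lambda$.

\begin{thebibliography}{99}
\bibitem{ACH25} Abdulla, P.A., Chen, Y.-F., He\v{c}ko, M., Hol\'ik, L., Leng\'al, O., Lin, J.-A., Thinniyam, R.S.: Parameterized verification of quantum circuits. arXiv:2511.19897 (2025)
\bibitem{AMN22} Acuaviva, A., Makam, V., Nieuwboer, H., P\'erez-Garc\'ia, D., Sittner, F., Walter, M., Witteveen, F.: The minimal canonical form of a tensor network. arXiv:2209.14358 (2022)
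\bibitem{BJKP05} Blondel, V.D., Jeandel, E., Koiran, P., Portier, N.: Decidable and undecidable problems about quantum automata. SIAM J. Comput. 34 (2005)
\bibitem{Bor77} Borodin, A.: On relating time and space to size and depth. SIAM J. Comput. 6 (1977)
\bibitem{BCK18} Br\'azdil, T., Chatterjee, K., Ku\v{c}era, A., Novotn\'y, P., Velan, D., Zuleger, F.: Efficient algorithms for asymptotic bounds on termination time in VASS. In: LICS (2018)
\bibitem{CY25} Cai, J.-Y., Young, B.: Vanishing signatures, orbit closure, and the converse of the Holant theorem. arXiv:2509.10991 (2025)
\bibitem{Cle24} Clemente, L.: Weighted basic parallel processes and combinatorial enumeration. In: CONCUR (2024)
\bibitem{Coo85} Cook, S.A.: A taxonomy of problems with fast parallel algorithms. Inform. Control 64 (1985)
\bibitem{Der01} Derksen, H.: Polynomial bounds for rings of invariants. Proc. Amer. Math. Soc. 129 (2001)
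\bibitem{Dub90} Dub\'e, T.W.: The structure of polynomial ideals and Gr\"obner bases. SIAM J. Comput. 19 (1990)
\bibitem{Esp14} Esparza, J.: Keeping a crowd safe: on the complexity of parameterized verification. In: STACS (2014)
\bibitem{FJX24} Fu, J., Jiang, H., Xu, M., Deng, Y., Li, Z.-B.: Algorithmic analysis of termination problems for nondeterministic quantum programs. arXiv:2402.15827 (2024)
\bibitem{GS92} German, S.M., Sistla, A.P.: Reasoning about systems with many processes. J. ACM 39 (1992)
\bibitem{KS88} Kosaraju, S.R., Sullivan, G.F.: Detecting cycles in dynamic graphs in polynomial time. In: STOC (1988)
\bibitem{LYY14} Li, Y., Yu, N., Ying, M.: Termination of nondeterministic quantum programs. Acta Inform. 51 (2014)
\bibitem{Lip76} Lipton, R.J.: The reachability problem requires exponential space. Technical Report 62, Yale University (1976)
\bibitem{MFK} Mumford, D., Fogarty, J., Kirwan, F.: Geometric Invariant Theory, 3rd edn. Springer (1994)
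\bibitem{NY99} Novikov, D., Yakovenko, S.: Trajectories of polynomial vector fields and ascending chains of polynomial ideals. Ann. Inst. Fourier 49 (1999)
\bibitem{Pro76} Procesi, C.: The invariant theory of $n\times n$ matrices. Adv. Math. 19 (1976)
\bibitem{Rac78} Rackoff, C.: The covering and boundedness problems for vector addition systems. Theoret. Comput. Sci. 6 (1978)
\bibitem{Raz74} Razmyslov, Yu.P.: Trace identities of full matrix algebras over a field of characteristic zero. Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974)
\bibitem{SS12} Sam, S.V., Snowden, A.: Introduction to twisted commutative algebras. arXiv:1209.5122 (2012)
\bibitem{SS24} Schmitz, S., Sch\"utze, L.: On the length of strongly monotone descending chains over $\mathbb N^d$. arXiv:2310.02847 (2023)
\bibitem{SO26} Shah, S.A., Oru\c{c}, A.Y.: On the reachability problem in quantum Petri nets. arXiv:2608.21428 (2026)
\bibitem{VW94} Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inform. Comput. 115 (1994)
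\bibitem{Wey} Weyl, H.: The Classical Groups. Princeton University Press (1939)
\bibitem{YY12} Yu, N., Ying, M.: Reachability and termination analysis of concurrent quantum programs. In: CONCUR, LNCS 7454 (2012); arXiv:1206.1935
\end{thebibliography}

\end{document}
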